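\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\forces}{\Vdash}
\newcommand{\vare}{\varepsilon}
\newcommand{\Dep}{{\rm Depth}}
\newcommand{\qtl}{{{\mathbb Q}^\theta_\lambda}}

\title{Small sets and $\Dep$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35, 03G05; Secondary 03E02, 06Exx}
\keywords{Boolean algebras, depth, forcing, strong colourings}

\begin{document}

\begin{abstract}
Ros{\l}anowski and Shelah proved that, for regular cardinals
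$\theta<\lambda=\lambda^{<\lambda}$, one can force a Boolean algebra of size
$\lambda^+$ all of whose subalgebras of size $\lambda^+$ have depth $\theta$.
We give a short elementary proof, with a $({<}\lambda)$--closed forcing whose
conditions are families of sets of size less than $\theta$. In a separate
section we use a known colouring theorem to get such an algebra without
forcing, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}
This note deals with the depth of large subalgebras of a Boolean algebra.
The depth $\Dep(\bB)$ of an algebra $\bB$ is the supremum of the sizes of its
well-ordered chains, and $\Dep_{\rm Sr}(\bB)$ is the set of pairs
$(\Dep(\bB'),|\bB'|)$, where $\bB'$ ranges over the infinite subalgebras of
$\bB$. Monk \cite[Problem 14]{M2} asked whether, for some $\bB$ and $\theta$,
this set can contain $(\theta,(2^\theta)^+)$ and omit
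$(\omega,(2^\theta)^+)$.

Ros{\l}anowski and Shelah showed that a positive answer is consistent. Their
main result \cite[Propositions 9 and 16, Theorem 17]{RoSh} says that if
$\theta<\lambda=\lambda^{<\lambda}$ are regular, then a
$({<}\lambda)$--strategically closed $\lambda^+$--cc forcing adds an algebra
of size $\lambda^+$ and depth $\theta$ in which every subalgebra of size
$\lambda^+$ has a chain of type $\theta$. They used the historic forcing of
Shelah and Stanley \cite{ShSt}: conditions are generated by a transfinite
recursion, and each one records how it arose. Chains of type $\theta^+$ are
excluded by a detailed comparison of these records. We know of no other
proof in the literature.

We prove the same statement, for all such $\theta$ and $\lambda$, with a
different forcing, which is even $({<}\lambda)$--closed (Theorem \ref{main}).
The simplification comes from using only algebras of the following form.

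\begin{definition}
\label{algebra}
Let $\emptyset\neq F\subseteq[\lambda^+]^{<\theta}$. For
$w\subseteq\lambda^+$ and $A\subseteq\cP(w)$ put
\[F(w,A)=\{s\in F: s\cap w\in A\}.\]
The algebra $\bB(F)$ consists of all sets $F(w,A)$ with $w$ finite.
Equivalently, it is the algebra of subsets of $F$ generated by the sets
$x_\alpha=\{s\in F:\alpha\in s\}$ for $\alpha<\lambda^+$.
\end{definition}

Every such algebra has depth at most $\theta$, because a set of size less
than $\theta$ cannot meet $\theta$ disjoint sets (Lemma \ref{upper}). So the
forcing has only to produce chains, and nothing has to be recorded in order
to keep them short. A condition will be simply a small part of $F$.

Two ideas are taken from \cite{RoSh}: amalgamating $\theta$ conditions at
once, and forming the chain from majorities of consecutive triples. Families
of small sets are familiar in topology. For $\theta=\omega_1$ the Stone space
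of $\bB(F)$ is a Valdivia compactum, and Lemma \ref{upper} is in the spirit
of the known fact that linearly ordered Valdivia compacta have weight at most
$\aleph_1$ (see Kubi\'s \cite[Proposition 5.5]{Ku}).

The proof occupies Sections 2 and 3, and uses only the $\Delta$--system lemma
and the basic facts about forcing. Section 4 is not needed for it. There we
replace the generic family by one defined from a strong colouring. This
settles \cite[Problem 19]{RoSh}, which asks whether the algebra exists
outright.
\medskip

\noindent{\bf Notation:}\qquad As in \cite{RoSh}, $p\leq q$ means that $q$ is
the stronger condition.
\begin{enumerate}
\item $\theta<\lambda$ are always regular infinite cardinals. An ordinal is
the set of its predecessors, and $\triangle$ is the symmetric difference.
\item An {\em initial segment\/} of a set $s$ of ordinals is a set
$s\cap\gamma$, with $\gamma$ an ordinal. We write $X<Y$ if every element of
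$X$ is below every element of $Y$.
\item Sets $u_i$ form an {\em increasing $\Delta$--system with heart $r$\/} if
$r\subseteq u_i$ and $r<u_i\setminus r$ for all $i$, and
$u_i\setminus r<u_j\setminus r$ for $i<j$. By the $\Delta$--system lemma, if
$\mu\leq\lambda$ is regular and $\lambda^{<\mu}=\lambda$, then every
$\lambda^+$--sequence in $[\lambda^+]^{<\mu}$ has such a subsequence of length
$\lambda^+$.
\item To {\em thin out\/} a sequence is to pass to a subsequence of the same
length and renumber it.
\end{enumerate}

\section{The forcing notion and its first properties}
In this section we assume $\lambda^{<\lambda}=\lambda$.

\begin{definition}
A condition in $\qtl$ is a non-empty family $p\subseteq[\lambda^+]^{<\theta}$
of size less than $\lambda$ which is closed under initial segments. We put
$u^p=\bigcup p$, so $|u^p|<\lambda$. The order is given by
\[p\leq q\quad\mbox{ if and only if }\quad p\subseteq q\ \mbox{ and }\
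s\cap u^p\in p\ \mbox{ for all }s\in q.\]
A sequence of conditions $p_i$ is {\em clean with heart $r$\/} if the sets
$u^{p_i}$ form an increasing $\Delta$--system with heart $r$, and
$p_i\cap\cP(r)$ does not depend on $i$.
\end{definition}

The relation $\leq$ is transitive, since $s\cap u^p=(s\cap u^q)\cap u^p$ when
$p\subseteq q$. If $|r|<\lambda$, then $\cP(r)$ has at most $\lambda$ subsets
of size less than $\lambda$. Hence every $\lambda^+$--sequence of conditions
can be thinned out to a clean one.

\begin{lemma}
\label{amalgam}
Let $\langle p_i:i<\theta\rangle$ be clean with heart $r$. Suppose that
$t_i\in p_i$ and $t_i\cap r=t$ for all $i<\theta$, and let
$T=\bigcup_{i<\theta}t_i$. Then
\[q=\bigcup_{i<\theta}p_i\ \cup\ \{s: s\mbox{ is an initial segment of $T$
and }|s|<\theta\}\]
is a condition stronger than every $p_i$.
\end{lemma}

\begin{proof}
As $|T|\leq\theta<\lambda$, the family $q$ is a condition. Let $s\in q$ and
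$i<\theta$. We check that $s\cap u^{p_i}\in p_i$, which is clear for
$s\in p_i$. If $s\in p_j$ with $j\neq i$, then $s\cap u^{p_i}=s\cap r$ is an
initial segment of $s$, so it lies in $p_j\cap\cP(r)\subseteq p_i$. If $s$ is
an initial segment of $T$, then $s\cap u^{p_i}$ is an initial segment of
$T\cap u^{p_i}=t_i$, so it lies in $p_i$.
\end{proof}

\begin{proposition}
\label{basic}
The forcing $\qtl$ is $({<}\lambda)$--closed and $\lambda^+$--cc. So it
preserves cardinals and cofinalities, and adds no sequences of ordinals of
length less than $\lambda$.
\end{proposition}

\begin{proof}
The union of an increasing chain of fewer than $\lambda$ conditions is a
condition above all of them. By Lemma \ref{amalgam} with $t_i=\emptyset$, any
two terms of a clean $\lambda^+$--sequence are compatible, and this gives the
chain condition.
\end{proof}

Let $\dot F$ name the union of the generic filter. Since the filter is
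directed,
\begin{equation}
\label{trace}
p\forces\mbox{`` }p\subseteq\dot F\ \mbox{ and }\ s\cap u^p\in p\
\mbox{ for all }s\in\dot F\mbox{ ''.}
\end{equation}
Note also that
\begin{equation}
\label{add}
\mbox{if }\alpha\in\lambda^+\setminus u^p,\mbox{ then }p\cup\{\{\alpha\}\}
\mbox{ is a condition stronger than }p.
\end{equation}

\section{The generic algebra and its depth}
We begin with two lemmas that hold for every non-empty
$F\subseteq[\lambda^+]^{<\theta}$.

\begin{lemma}
\label{upper}
$\Dep(\bB(F))\leq\theta$.
\end{lemma}

\begin{proof}
Suppose that the elements $a_i=F(w_i,A_i)$, for $i<\theta^+$, are strictly
increasing. Thin out so that the finite sets $w_i$ form a $\Delta$--system
with heart $w$, and $A_i\cap\cP(w)$ does not depend on $i$. Pick
$s\in a_{\theta+1}\setminus a_\theta$. Fewer than $\theta$ of the disjoint
sets $w_i\setminus w$ meet $s$, so there are $j<\theta<k$ with
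$s\cap w_j=s\cap w=s\cap w_k$. Then $s\in a_j$ if and only if $s\in a_k$. But
$a_j\subseteq a_\theta$ and $a_{\theta+1}\subseteq a_k$, a contradiction.
\end{proof}

The next lemma isolates the majority device of \cite{RoSh}.

\begin{lemma}
\label{majority}
Let $a_i\in\bB(F)$ for $i<\theta$, and put $I(s)=\{i<\theta:s\in a_i\}$ for
$s\in F$. Assume that
\begin{enumerate}
\item[(a)] for every $s\in F$ there is an ordinal $\eta\leq\theta$ with
$|I(s)\triangle\eta|\leq 1$,
\item[(b)] whenever $0<\eta<\theta$, there is $s\in F$ with $I(s)=\eta$.
\end{enumerate}
Then the subalgebra generated by the $a_i$ has a chain of type $\theta$.
\end{lemma}

\begin{proof}
For $\xi<\theta$, let $b_\xi$ be the set of points that belong to at least
two of $a_{3\cdot\xi}$, $a_{3\cdot\xi+1}$, $a_{3\cdot\xi+2}$. It lies in the
subalgebra. Let $\xi<\zeta<\theta$ and $s\in b_\zeta$, and take $\eta$ as in
(a). Two indices of the $\zeta$-th triple are in $I(s)$, so at least one of
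them is below $\eta$. Hence the whole $\xi$-th triple is below $\eta$, and at
least two of its indices are in $I(s)$. Thus $b_\zeta\subseteq b_\xi$. The
inclusion is proper, by (b) for $\eta=3\cdot\zeta$. So the complements of the
$b_\xi$ are strictly increasing.
\end{proof}

\begin{theorem}
\label{main}
Let $\theta<\lambda=\lambda^{<\lambda}$ be regular. The
$({<}\lambda)$--closed $\lambda^+$--cc forcing $\qtl$ forces that
$|\bB(\dot F)|=\lambda^+$, and that every subalgebra of $\bB(\dot F)$ of size
$\lambda^+$ has depth $\theta$ and contains a chain of type $\theta$.
\end{theorem}

\begin{proof}
By (\ref{add}) and genericity, $\{\alpha\}\in\dot F$ for $\lambda^+$ many
$\alpha$. The corresponding generators $x_\alpha$ are distinct, so
$|\bB(\dot F)|=\lambda^+$. Lemma \ref{upper}, applied in the extension,
bounds the depth by $\theta$. It remains to find the chains.

Let $p$ force that $\dot a_i$, for $i<\lambda^+$, are distinct elements of
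$\bB(\dot F)$. We look for $q\geq p$ forcing that the subalgebra they
generate has a chain of type $\theta$. Choose $p_i\geq p$, finite $w_i$ and
$A_i\subseteq\cP(w_i)$ with $p_i\forces\dot a_i=\dot F(w_i,A_i)$. Write
$u_i=u^{p_i}$. By (\ref{add}) we may assume $w_i\subseteq u_i$. Letting
$C_i=\{s\in p_i:s\cap w_i\in A_i\}$, we get from (\ref{trace}) that
\[p_i\forces\dot a_i=\dot F(u_i,C_i).\]
Thin out so that the sequence of the $p_i$ is clean with heart $r$, and
$C_i\cap\cP(r)=C$ for all $i$.

If $C_i=\{s\in p_i:s\cap r\in C\}$, then $p_i\forces\dot a_i=\dot F(r,C)$.
This happens for at most one $i$, since the $p_i$ are pairwise compatible and
the $\dot a_i$ are forced to be distinct. For every other $i$ pick
$t_i\in p_i$ such that exactly one of $t_i\in C_i$ and $t_i\cap r\in C$
holds. Thin out so that $t_i\cap r=t$ for all $i$. If $t\in C$, replace each
$\dot a_i$ by its complement and $C_i$ by $p_i\setminus C_i$, changing $C$
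accordingly. In this way we arrange that, for all $i$,
\[t_i\in C_i\quad\mbox{ and }\quad t\notin C_i.\]
In particular $t_i\setminus r\neq\emptyset$.

Let $T$ and $q$ be given by Lemma \ref{amalgam} for
$\langle p_i,t_i:i<\theta\rangle$. We show that $q$ forces (a) and (b) of
Lemma \ref{majority} for $\langle\dot a_i:i<\theta\rangle$. In an extension
by a generic filter containing $q$, we have
\[I(s)=\{i<\theta:s\cap u_i\in C_i\}.\]
This set depends only on $s\cap u^q$, so by (\ref{trace}) it is enough to
check (a) for $s\in q$.
\medskip

\noindent{\em Case 1:}\quad $s\in p_j$ for some $j<\theta$.\\
For $i\neq j$ we have $s\cap u_i=s\cap r$, so $i\in I(s)$ if and only if
$s\cap r\in C$. Thus $I(s)$ agrees with $\emptyset$ or with $\theta$, except
possibly at $j$.
\medskip

\noindent{\em Case 2:}\quad Otherwise.\\
Then $s$ is an initial segment of $T$, and $t\subseteq s$ because
$s\notin p_0$. As $|s|<\theta$, there is a least $j<\theta$ with
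$t_j\not\subseteq s$. We have $s\cap u_i=t_i$ for $i<j$, and $s\cap u_i=t$
for $i>j$. So $I(s)$ is $j$ or $j+1$.
\medskip

For (b), let $0<\eta<\theta$ and $s=\bigcup_{i<\eta}t_i$. This is an initial
segment of $T$, and $|s|<\theta$ since $\theta$ is regular. So $s\in q$, and
$I(s)=\eta$. Lemma \ref{majority} now gives the chain.
\end{proof}

Assume GCH, and let $\theta$ be regular uncountable and $\lambda=\theta^+$.
The forcing adds no subsets of $\theta$, so $\lambda=2^\theta$ in the
extension, and we recover \cite[Conclusion 18]{RoSh}.

\begin{conclusion}
Consistently, there are an uncountable $\theta$ and an algebra $\bB$ of size
$(2^\theta)^+$ and depth $\theta$ such that
$(\omega,(2^\theta)^+)\notin\Dep_{\rm Sr}(\bB)$.
\end{conclusion}

\section{The algebra without forcing}
In this section only, we quote a deep result: Shelah's colouring principle
${\rm Pr}_1(\lambda^+,\lambda^+,\lambda^+,\theta)$ holds in ZFC for all
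regular $\theta<\lambda$. This is the main theorem of Rinot \cite{Ri},
applied to the nonreflecting stationary set
$\{\delta<\lambda^+:{\rm cf}(\delta)=\lambda\}$; the case $\lambda=\theta^+$
is due to Shelah \cite{Sh}. The principle says that there is
$c:[\lambda^+]^2\longrightarrow\lambda^+$ such that
\begin{enumerate}
\item[$(*)$] for every $\gamma<\lambda^+$, every family of $\lambda^+$
pairwise disjoint non-empty members of $[\lambda^+]^{<\theta}$ contains sets
$v<v'$ with $c[v\times v']=\{\gamma\}$.
\end{enumerate}

\begin{theorem}
\label{zfc}
Let $\theta<\lambda=\lambda^{<\theta}$ be regular. There is a Boolean algebra
of size $\lambda^+$ in which every subalgebra of size $\lambda^+$ has depth
$\theta$ and contains a chain of type $\theta$.
\end{theorem}

\begin{proof}
Fix $c$ as in $(*)$. Let $\langle(D_\gamma,E_\gamma):\gamma<\lambda^+\rangle$
list, without repetitions, all pairs of members of $[\lambda^+]^{<\theta}$.
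Let $F$ consist of those $s\in[\lambda^+]^{<\theta}$ for which
\begin{equation}
\label{rule}
s\cap D_{c(\alpha,\beta)}=E_{c(\alpha,\beta)}\quad\mbox{ for all }
\alpha<\beta\mbox{ in }s.
\end{equation}
All singletons are in $F$, so $|\bB(F)|=\lambda^+$. By Lemma \ref{upper}, it
suffices to find a chain of type $\theta$ in the subalgebra generated by
given distinct elements $a_i=F(w_i,A_i)$, $i<\lambda^+$.

Thin out so that the finite sets $w_i$ form a $\Delta$--system with heart
$w$, $A_i\cap\cP(w)=A$ for all $i$, and no $a_i$ equals $a=F(w,A)$. Pick
$t_i\in a_i\triangle a$. After thinning out, and passing to complements if
necessary, $t_i\in a_i\setminus a$ for all $i$. Put
\[u_i=w_i\cup t_i\cup\bigcup\{D_{c(\alpha,\beta)}:\alpha<\beta\mbox{ in }
t_i\}\in[\lambda^+]^{<\theta}.\]
Thin out once more so that the $u_i$ form an increasing $\Delta$--system with
heart $r$, and $w_i\cap r=w$ and $t_i\cap r=t$ for all $i$. Let
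$v_i=u_i\setminus r$. For $s\in F$ we then have:
\begin{enumerate}
\item[(i)] if $s\cap v_i=\emptyset$, then $s\in a_i$ if and only if $s\in a$;
\item[(ii)] if $s\cap u_i=t_i$, then $s\in a_i$;
\item[(iii)] if $s\cap r=t$, then $s\notin a$.
\end{enumerate}
Applying (i) to $t_i$ shows that $v_i\neq\emptyset$.

\begin{claim}
There is an increasing sequence $\langle i_\xi:\xi<\theta\rangle$ in
$\lambda^+$ such that $c[v_{i_\xi}\times v_{i_\zeta}]=\{\gamma_\xi\}$ for
$\xi<\zeta<\theta$, where $\gamma_\xi$ is determined by
\[D_{\gamma_\xi}=r\cup\bigcup_{\vare<\xi}u_{i_\vare},\qquad
E_{\gamma_\xi}=t\cup\bigcup_{\vare<\xi}t_{i_\vare}.\]
\end{claim}

\begin{proof}[Proof of the claim]
We adapt the usual proof of the Erd\H{o}s--Rado theorem. For a large regular
$\chi$, take $M\prec H(\chi)$ of size $\lambda$, closed under sequences of
length less than $\theta$, with $\lambda+1\subseteq M$ and with $c$, the list
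of pairs and $\langle u_i,t_i:i<\lambda^+\rangle$ in $M$. Let
$\delta=M\cap\lambda^+$. We choose $i_\xi<\delta$ recursively, requiring also
that $c[v_{i_\xi}\times v_\delta]=\{\gamma_\xi\}$.

At stage $\xi$, the model $M$ contains $\gamma_\xi$ and the sets
\begin{align*}
X&=\{j<\lambda^+: i_\vare<j\mbox{ and }c[v_{i_\vare}\times v_j]=
\{\gamma_\vare\}\mbox{ for all }\vare<\xi\},\\
Y&=\{j\in X:\mbox{ there is no }i\in X\cap j\mbox{ with }c[v_i\times v_j]=
\{\gamma_\xi\}\}.
\end{align*}
By $(*)$ we have $|Y|\leq\lambda$, so $Y\subseteq M$. Hence
$\delta\in X\setminus Y$, and we may pick $i_\xi\in X\cap\delta$ with
$c[v_{i_\xi}\times v_\delta]=\{\gamma_\xi\}$.
\end{proof}

Renumber so that $i_\xi=\xi$. Note that $s\cap D_{\gamma_\xi}=E_{\gamma_\xi}$
holds exactly when
\begin{equation}
\label{pattern}
s\cap r=t\quad\mbox{ and }\quad s\cap u_\vare=t_\vare\ \mbox{ for all }
\vare<\xi.
\end{equation}
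We verify the assumptions of Lemma \ref{majority} for
$\langle a_\xi:\xi<\theta\rangle$.

For (a), let $s\in F$ and $J=\{\xi<\theta:s\cap v_\xi\neq\emptyset\}$. If
$|J|\leq 1$, then (i) shows that $I(s)$ differs from $\emptyset$ or from
$\theta$ in at most one place. Otherwise, let $K$ be $J$ with its largest
element (if any) removed, and let $\eta=\sup K<\theta$. By (\ref{rule}) and
the claim, (\ref{pattern}) holds for every $\xi\in K$. Now (i)--(iii) give
$\eta\subseteq I(s)\subseteq J$. At most one element of $J$ is greater than
$\eta$, so $I(s)$ is $\eta$ or $\eta+1$, with at most one point added.

For (b), let $0<\eta<\theta$ and $s=\bigcup_{\xi<\eta}t_\xi$. To see that
$s\in F$, take $\alpha<\beta$ in $s$. If both lie in one $t_\xi$ with
$\xi<\eta$, then $D_{c(\alpha,\beta)}\subseteq u_\xi$ and
$s\cap u_\xi=t_\xi\in F$, so the equation in (\ref{rule}) holds. If not, then
$\alpha\in v_\xi$ and $\beta\in v_\zeta$ for some $\xi<\zeta<\eta$. So
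$c(\alpha,\beta)=\gamma_\xi$, and the equation holds because $s$ satisfies
(\ref{pattern}). Finally, $I(s)=\eta$ by (i)--(iii).
\end{proof}

Taking $\lambda=2^\theta$, we get an example for Monk's question from
cardinal arithmetic alone.

\begin{conclusion}
If $\theta$ and $2^\theta$ are regular and $\theta>\omega$, then there is an
algebra $\bB$ with $(\theta,(2^\theta)^+)\in\Dep_{\rm Sr}(\bB)$ and
$(\omega,(2^\theta)^+)\notin\Dep_{\rm Sr}(\bB)$.
\end{conclusion}

\begin{problem}
Does this remain true when $2^\theta$ is singular?
\end{problem}

\end{document}
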